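\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A spectral Brunn--Minkowski inequality on the sphere]
{A Brunn--Minkowski Inequality for the First Dirichlet Eigenvalue on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
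Let $A,B\subset\Sph^n$ be convex domains with $\diam(A\cup B)\le\pi/2$, and let
$Z$ be the set of geodesic midpoints between them. We prove that the first
Dirichlet eigenvalues satisfy
\[
(\lambda(Z)+\sigma)^{-1/2}\ge\tfrac12(\lambda(A)+\sigma)^{-1/2}
+\tfrac12(\lambda(B)+\sigma)^{-1/2},\qquad \sigma=\tfrac{n(n-1)}3,
\]
with equality only if $A=B$. The exponent is optimal, and $\sigma$ is optimal up
to a factor of two. In particular, the Brascamp--Lieb inequality
$\lambda(Z)\le\frac12(\lambda(A)+\lambda(B))$ holds. We also prove the latter for
distances up to $\pi-O(n^{-1/2})$, and show that it fails on every manifold with
a negative sectional curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For a bounded open subset $\Omega$ of a Riemannian manifold, let
\[
\lambda(\Omega)=\inf_{0\ne v\in C_c^\infty(\Omega)}\frac{\int|\nabla v|^2}{\int v^2}
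\]
be its first Dirichlet eigenvalue. Brascamp and Lieb \cite{BL} proved that
domains $A,B\subset\R^n$ satisfy
\begin{equation}\label{eq:BL}
\lambda\Bigl(\frac{A+B}2\Bigr)\le\frac{\lambda(A)+\lambda(B)}2 .
\end{equation}
Together with scaling, their theorem shows that $\lambda^{-1/2}$ is concave under
Minkowski addition. This is the Brunn--Minkowski inequality for the first
eigenvalue. The set $(A+B)/2$ consists of the midpoints of segments from $A$ to
$B$, so it makes sense on any manifold. For volume, the corresponding Riemannian
inequality has been known since \cite{CMS}.

\begin{question}
Does \eqref{eq:BL} hold for convex domains in a curved space, with geodesic
midpoints in place of Minkowski averages?
\end{question}

Negative curvature is an obstruction (Proposition~\ref{prop:sharp}), which makes
the unit sphere $\Sph^n\subset\R^{n+1}$, $n\ge2$, the basic case. There the
midpoint map stretches the directions orthogonal to a geodesic but not the
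direction along it. This mismatch produces a curvature term without a sign, and
the Euclidean subsolution argument breaks down. We give a positive answer on the
sphere under an explicit bound on the distance between the domains.

\begin{definition}
A \emph{convex domain} is a nonempty open set $\Omega\subsetneq\Sph^n$ whose cone
$\{tx:t>0,\ x\in\Omega\}$ is convex. For convex domains $A,B$ put
$D(A,B)=\sup\{d(x,y):x\in A,\ y\in B\}$. If $D(A,B)<\pi$, their
\emph{midpoint set} is
\[
Z(A,B)=\Bigl\{\frac{x+y}{|x+y|}:x\in A,\ y\in B\Bigr\}.
\]
\end{definition}

No boundary regularity is assumed. The set $Z(A,B)$ is open, but it need not be
convex.

\begin{theorem}\label{thm:main}
Let $A,B\subset\Sph^n$ be convex domains with $\diam(A\cup B)\le\pi/2$. Put
$Z=Z(A,B)$ and $\sigma=n(n-1)/3$. Then
\begin{equation}\label{eq:strong}
\frac1{\sqrt{\lambda(Z)+\sigma}}\ge
\frac12\left(\frac1{\sqrt{\lambda(A)+\sigma}}+\frac1{\sqrt{\lambda(B)+\sigma}}\right).
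\end{equation}
In particular,
\begin{equation}\label{eq:weak}
\lambda(Z)\le\frac{\lambda(A)+\lambda(B)}2 .
\end{equation}
Equality holds in either inequality if and only if $A=B$.
\end{theorem}

Translates give equality in \eqref{eq:BL}, whereas rotated copies of a spherical
domain give strict inequality. The linear inequality \eqref{eq:weak} holds at
much larger distances. Write
\[
N(\Omega)=\sqrt{\lambda(\Omega)+(n-1)^2/4}.
\]

\begin{theorem}\label{thm:far}
Let $A,B\subset\Sph^n$ be convex domains with
\[
\frac{N(A)+N(B)}2\,\cos^2\frac{D(A,B)}2\ge2 .
\]
Then \eqref{eq:weak} holds, with equality if and only if $A=B$. The hypothesis is
satisfied whenever $\cos^2(D(A,B)/2)\ge4/(n+1)$.
\end{theorem}

Thus every distance $D<\pi$ is allowed once the dimension, or one of the two
eigenvalues, is large enough. Theorem~\ref{thm:main} also gives concavity along
nested families of domains.

\begin{corollary}\label{cor:nested}
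Let $\Omega\subset\Sph^n$ be a convex domain with $\diam\Omega\le\pi/2$, and let
$\psi:\Omega\to\R$ be geodesically convex. Then
$t\mapsto(\lambda(\{\psi<t\})+\sigma)^{-1/2}$ is concave on $(\inf\psi,\infty)$.
In particular, if $\Omega$ has inradius $\rho$, its inner parallel sets
$\Omega_t=\{\dist(\cdot,\partial\Omega)>t\}$ satisfy
\[
\lambda(\Omega_t)+\sigma\le\frac{\lambda(\Omega)+\sigma}{(1-t/\rho)^2},
\qquad 0\le t<\rho .
\]
\end{corollary}

The exponent, the presence of a shift, and the sign of the curvature are all
forced.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Inequality \eqref{eq:strong} fails for small concentric balls if $\sigma$
is replaced by a number less than $n(n-1)/6$. It fails for every $\sigma$ if the
exponent $-1/2$ is replaced by a smaller one.
\item If a Riemannian manifold has a negative sectional curvature at a point $o$,
then every neighborhood of $o$ contains convex domains $A,B$ whose midpoint set
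$Z$ satisfies $\lambda(Z)>\max\{\lambda(A),\lambda(B)\}$.
\end{enumerate}
\end{proposition}

We know of no earlier proof of \eqref{eq:weak} for geodesic midpoints of general
convex domains in a curved space, even for small domains in $\Sph^2$. Our answer
has limits. We treat convex domains and midpoints only, and iteration does not
reach other interpolation parameters on the sphere. We also do not know whether
\eqref{eq:weak} holds without any bound on $D(A,B)$.

\subsection{Earlier work}

Brascamp and Lieb deduced \eqref{eq:BL} from the Pr\'ekopa--Leindler inequality,
and Borell \cite{Bo} gave a stochastic approach. Colesanti \cite{Co} used the
infimal convolution of the logarithms of the two eigenfunctions and characterized
equality. There are extensions to fully nonlinear operators \cite{CF}, to the
Ornstein--Uhlenbeck operator \cite{CFLS}, and recent treatments of
Schr\"odinger operators \cite{BCR,Ca}. All of these take place in $\R^n$ and use
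linear Minkowski addition.

On manifolds, Brunn--Minkowski inequalities for volume were obtained by
Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} and, for deformations
of a convex boundary, by Kolesnikov and Milman \cite{KM}. The spectral results on
the sphere mostly concern a single domain. Lee and Wang \cite{LW} proved that the
first eigenfunction of a convex domain is log-concave. Quantitative versions and
gap estimates appear in \cite{SWW,KST,LST}. Langford and Scheuer \cite{LS} proved
a two-point concavity principle on the sphere, which Aryan and Law \cite{AL}
extended to locally symmetric spaces of nonnegative curvature. These principles
require a right-hand side that is nonincreasing in the length of the gradient, so
they do not apply to the logarithm of an eigenfunction.

\subsection{Strategy and plan of the paper}

As in \cite{Co}, we build a test function on $Z$ by infimal convolution. We add a
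penalty depending on the distance between the two points. The convolution is
smooth because point reflections of the sphere are isometries. Its Hessian is a
Schur complement, and we keep the negative quadratic term that this provides.
A Schur complement term is also used to offset anisotropic curvature in Xia's
Hessian estimate on $\mathbb{CP}^2$ \cite[Lemma~4.4]{Xia}, where the argument is
pointwise.

Here the curvature term is controlled only on average. We rewrite it as a
weighted divergence plus terms in the derivative of the optimal displacement.
The Schur complement term absorbs these, because the logarithms of the
eigenfunctions are strongly concave.

Section~\ref{sec:prelim} contains the eigenfunction bounds and the variation
formulas. Section~\ref{sec:conv} computes the Hessian of the convolution, and
Section~\ref{sec:div} proves the main differential inequality. The theorems are
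proved in Section~\ref{sec:proof}, and the remaining statements in
Section~\ref{sec:app}. Two elementary estimates are left to the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=n-1$ and $\kappa=k/2$.

\subsection{Eigenfunctions of convex domains}

For a convex domain $\Omega$, let $u_\Omega>0$ be a first eigenfunction and put
$f_\Omega=-\log u_\Omega$. Then
\begin{equation}\label{eq:f}
\Delta f_\Omega=\lambda(\Omega)+|\nabla f_\Omega|^2 .
\end{equation}
Define $\alpha_\Omega>0$ by $\alpha_\Omega(\alpha_\Omega+k)=\lambda(\Omega)$, so
that $N(\Omega)=\alpha_\Omega+\kappa$. Since $\Omega$ lies in a hemisphere,
$\lambda(\Omega)\ge n$ and $\alpha_\Omega\ge1$.

Comparison with the torsion function of a supporting hemisphere gives
$u_\Omega\le C\dist(\cdot,\partial\Omega)$. By interior gradient estimates,
$|\nabla u_\Omega|$ is bounded. Hence
\begin{equation}\label{eq:lip}
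f_\Omega\to\infty\ \text{ at }\partial\Omega,\qquad
|\nabla f_\Omega|\le Ce^{f_\Omega}.
\end{equation}

We use the following theorem from \cite[Section~6]{BL}: the Dirichlet ground state
of $-\Delta+V$ on a convex open subset of Euclidean space is log-concave if $V$ is
convex and tends to $+\infty$ at infinity. The next lemma is a direct consequence,
and we claim no novelty for it; compare \cite{KST,LST}.

\begin{lemma}\label{lem:hess}
Every convex domain satisfies $\nabla^2f_\Omega\ge\alpha_\Omega\,g$. If
$\diam\Omega\le\pi/2$, then $\alpha_\Omega\ge7/3$.
\end{lemma}

\begin{proof}
The function $h(x)=|x|^{\alpha_\Omega}u_\Omega(x/|x|)$ is harmonic on the cone
over $\Omega$. For $m>0$, the function $he^{-m|x|^2/2}$ is a positive Dirichlet
eigenfunction of $-\Delta+m^2|x|^2$ on this cone. It is therefore the ground
state, and is log-concave. Letting $m\to0$ shows that $h$ is log-concave. For
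$z\in\Omega$ and small $v\perp z$,
\[
-\log h(z+v)=f_\Omega\Bigl(\frac{z+v}{|z+v|}\Bigr)
-\frac{\alpha_\Omega}2\log(1+|v|^2).
\]
The Hessian of the right side at $v=0$ is $\nabla^2f_\Omega-\alpha_\Omega g$. This
proves the first claim.

If $\diam\Omega\le\pi/2$, the spherical isodiametric inequality \cite{BS} says
that $\Omega$ has at most the volume of a ball of radius $\pi/4$. By the spherical
Faber--Krahn inequality \cite{Sp,FH}, $\lambda(\Omega)$ is at least the eigenvalue
of that ball. If $\vartheta$ is the distance to its center, then
\[
-\Delta\cos2\vartheta=4\cos2\vartheta+4k\cos^2\vartheta\ge4n\cos2\vartheta .
\]
A positive supersolution bounds the first eigenvalue from below, so
$\lambda(\Omega)\ge4n>\frac73(\frac73+k)$.
\end{proof}

\subsection{Variations of the midpoint}

For $x,y\in\Sph^n$ with $y\ne-x$, let $z$ be the midpoint and put
\[
r=\tfrac12d(x,y),\qquad c=\cos r,\qquad s=\sin r,\qquad \tau=\tan r,\qquad
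p=\tfrac12(y-x)\in T_z\Sph^n .
\]
Write $p=sX$ with $|X|=1$; if $s=0$, any unit vector $X$ will do. Thus $x=cz-p$
and $y=cz+p$. We identify the tangent spaces at $x$ and $y$ with $T_z\Sph^n$ by
parallel transport along the geodesic. For $V\in T_z\Sph^n$ we write
$V=V_XX+V^\perp$ with $V^\perp\perp X$, and
\[
\mathsf CV=V_XX+cV^\perp .
\]
Closely related formulas to the following appear in \cite{LS,AL}.

\begin{lemma}\label{lem:var}
Move $x$ and $y$ along geodesics with initial velocities $\mathsf CV-W$ and
$\mathsf CV+W$. Then, at time zero and with covariant derivatives,
\begin{gather*}
z'=V,\qquad c'=-sW_X,\qquad p'=cW_XX+W^\perp,\\
z''=2\tau\bigl(W_XV^\perp-c\ip{V^\perp}{W^\perp}X\bigr),\qquad
(-\log c)''=|W|^2+\tau^2W_X^2-s^2|V^\perp|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Parallel transport fixes $X^\perp$, and sends $X$ to $cX+sz$ at $x$ and to $cX-sz$
at $y$. Using dots for derivatives in $\R^{n+1}$,
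\[
\tfrac12(\dot x+\dot y)=cV-sW_Xz,\qquad
\tfrac12(\dot y-\dot x)=cW_XX+W^\perp-sV_Xz .
\]
Since $cz=\frac12(x+y)$, the first three formulas follow. Next,
$\ddot x=-|\dot x|^2x$ and $\ddot y=-|\dot y|^2y$ give
\[
c''z+2c'V+c\,(z''-|V|^2z)
=-\bigl(|\mathsf CV|^2+|W|^2\bigr)cz-2\ip{\mathsf CV}{W}sX .
\]
The tangential part is the formula for $z''$. The normal part is
$c''/c=s^2|V^\perp|^2-|W|^2$, which gives the last formula.
\end{proof}

\section{The penalized convolution and its Hessian}\label{sec:conv}

Let $Z=Z(A,B)$. We fix $\varepsilon\in(-1,1)$ and $\alpha>0$ in one of two ways.
\begin{itemize}
\item[(I)] Under the hypothesis of Theorem~\ref{thm:main}, $\varepsilon$ is
arbitrary and $\alpha=7/3$.
\item[(II)] Under the hypothesis of Theorem~\ref{thm:far}, $\varepsilon=0$ and
$\alpha=\frac12(\alpha_A+\alpha_B)$.
\end{itemize}
Put
\[
\mu_A=\frac{1-\varepsilon}2,\qquad \mu_B=\frac{1+\varepsilon}2,\qquad
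\Lambda=4\mu_A^3\lambda(A)+4\mu_B^3\lambda(B),\qquad N=\alpha+\kappa,\qquad R=Nc^2 .
\]
Note that $4\mu_A^3+4\mu_B^3=1+3\varepsilon^2$. On $A\times B$ we have
\begin{equation}\label{eq:cases}
c^2\ge\tfrac12,\ \ N\ge\tfrac{17}6,\ \ R\ge\tfrac{17}{12}\quad\text{in case (I)},
\qquad N\ge R\ge2\quad\text{in case (II)}.
\end{equation}
In both cases $c$ is bounded away from zero. Define
\[
\Phi(x,y)=\mu_Af_A(x)+\mu_Bf_B(y)-\kappa\log c,\qquad
F(z)=\inf\{\Phi(x,y):(x,y)\in A\times B\text{ has midpoint }z\}.
\]
We write $q_A,S_A$ for the gradient and Hessian of $f_A$ at $x$, and $q_B,S_B$ for
those of $f_B$ at $y$. Introduce the quadratic forms
\[
Q(W)=(\mu_AS_A+\mu_BS_B)(W,W)+\kappa\bigl(|W|^2+\tau^2W_X^2\bigr),\qquad
\Sigma=4\mu_A^3S_A+4\mu_B^3S_B .
\]
In both cases Lemma~\ref{lem:hess} gives
\begin{equation}\label{eq:lower}
Q(W)\ge N|W|^2+\kappa\tau^2W_X^2,\qquad \Sigma\ge(1+3\varepsilon^2)\alpha\,g .
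\end{equation}

\begin{lemma}\label{lem:smooth}
For each $z\in Z$ the infimum is attained at a unique pair $(x(z),y(z))$, which
depends smoothly on $z$. The sublevel sets of $F$ are compact subsets of $Z$.
With $q=\nabla F$ and $\bar q=\mathsf C^{-1}q$, the minimizing pair satisfies
\begin{equation}\label{eq:first}
2\mu_Aq_A=\bar q+\kappa\tau X,\qquad 2\mu_Bq_B=\bar q-\kappa\tau X .
\end{equation}
Moreover, $|q|\le Ce^F$ on $Z$.
\end{lemma}

\begin{proof}
The midpoint map is a submersion by Lemma~\ref{lem:var}, so $Z$ is open. By
\eqref{eq:lip}, the sublevel sets of $\Phi$ are compact in $A\times B$. Hence the
infimum is attained, and the sublevel sets of $F$ are compact.

Let $\iota_zx=2\ip xzz-x$, which is an isometry. The pairs with midpoint $z$ are
the pairs $(x,\iota_zx)$ with $x$ in the convex set
$A\cap\iota_zB\cap\{\ip xz>0\}$. By Lemma~\ref{lem:var} with $V=0$, the Hessian of
$x\mapsto\Phi(x,\iota_zx)$ is $Q>0$. So the minimizer is unique, and it is smooth
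in $z$ by the implicit function theorem.

The function $\Phi(x,y)-F(z)$ is nonnegative on $A\times B$ and vanishes at
minimizing pairs. Its first variation there gives
\[
\mu_A\ip{q_A}{\mathsf CV-W}+\mu_B\ip{q_B}{\mathsf CV+W}+\kappa\tau W_X=\ip qV
\]
for all $V,W$, which is \eqref{eq:first}. Finally, \eqref{eq:first} and
\eqref{eq:lip} give $|q|\le C(1+e^{\min\{f_A(x),f_B(y)\}})$. The minimum in the
exponent is at most $F$, and $F$ is bounded below.
\end{proof}

From now on all quantities are evaluated at the minimizing pair. In particular,
$c$ is a smooth function and $p$ is a smooth vector field on $Z$. Write the
derivative of $(x(z),y(z))$ in the direction $V$ as
$(\mathsf CV-W_V,\mathsf CV+W_V)$, and put
\[
E(V)=W_V-\varepsilon\,\mathsf CV .
\]
At a given point, complete $X$ to an orthonormal basis $X,X_1,\dots,X_k$, and name
the entries of $E$ by
\[
E(X)=\xi X+\sum_jb_jX_j,\qquad E(X_j)=a_jX+\sum_lM_{jl}X_l .
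\]
Thus $|E|^2=\xi^2+|a|^2+|b|^2+|M|^2$. By Lemma~\ref{lem:var},
\begin{equation}\label{eq:dp}
\begin{aligned}
\nabla_Xp&=c(\varepsilon+\xi)X+\sum_jb_jX_j,&\qquad
\nabla_Xc&=-s(\varepsilon+\xi),\\
\nabla_{X_j}p&=\varepsilon cX_j+ca_jX+\sum_lM_{jl}X_l,&
\nabla_{X_j}c&=-sa_j .
\end{aligned}
\end{equation}
We write $\tr^\perp$ for the trace over $X^\perp$, and set
\[
G_0=Q(E(X)),\qquad G=\sum_jQ(E(X_j)),\qquad \omega=sq^\perp,\qquad
\beta=\kappa\varepsilon^2c^2-\kappa s^2+2\varepsilon c\ip qp .
\]

\begin{lemma}[Hessian of the convolution]\label{lem:second}
We have
\begin{align}
\tr^\perp\nabla^2F&=c^2\tr^\perp\Sigma+k\beta-G,\label{eq:perp}\\
c^2(\Delta F-|q|^2-\Lambda)&=|\omega|^2+\kappa^2s^2-2\varepsilon\kappa c\ip qp
+\kappa\varepsilon^2+kc^2\beta-s^2c^2\tr^\perp\Sigma-c^2(G_0+G).\label{eq:full}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}, the second variation of $\Phi(x,y)-F(z)$ is
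\begin{align*}
\mathcal H(V,W)={}&\mu_AS_A(\mathsf CV-W,\mathsf CV-W)
+\mu_BS_B(\mathsf CV+W,\mathsf CV+W)\\
&+\kappa\bigl(|W|^2+\tau^2W_X^2-s^2|V^\perp|^2\bigr)-\nabla^2F(V,V)
-2\tau\bigl(W_X\ip q{V^\perp}-cq_X\ip{V^\perp}{W^\perp}\bigr).
\end{align*}
This form is nonnegative and vanishes at $(V,W_V)$. For fixed $V$ it is a quadratic
polynomial in $W$ with leading part $Q$. Therefore $\mathcal H(V,W)=Q(W-W_V)$.

Take $W=\varepsilon\mathsf CV$, so that $\mathsf CV-W=2\mu_A\mathsf CV$ and
$\mathsf CV+W=2\mu_B\mathsf CV$. The choices $V=X$ and $V=X_j$ give
\[
\nabla^2F(X,X)=\Sigma(X,X)+\frac{\kappa\varepsilon^2}{c^2}-G_0,\qquad
\nabla^2F(X_j,X_j)=c^2\Sigma(X_j,X_j)+\beta-Q(E(X_j)).
\]
This proves \eqref{eq:perp}, and also
\[
\Delta F=\tr\Sigma-s^2\tr^\perp\Sigma+\kappa\varepsilon^2c^{-2}+k\beta-G_0-G .
\]
By \eqref{eq:f} and \eqref{eq:first},
\begin{align*}
\tr\Sigma&=\Lambda+\mu_A|\bar q+\kappa\tau X|^2+\mu_B|\bar q-\kappa\tau X|^2\\
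&=\Lambda+|q|^2+\tau^2|q^\perp|^2+\kappa^2\tau^2-2\varepsilon\kappa\tau q_X .
\end{align*}
Substituting and multiplying by $c^2$ gives \eqref{eq:full}.
\end{proof}

The term $|\omega|^2$ in \eqref{eq:full} is the obstruction mentioned in the
introduction. Log-concavity gives no pointwise control of it by
$s^2c^2\tr^\perp\Sigma$.

\section{The weighted divergence calculation}\label{sec:div}

For a vector field $Y$ on $Z$, put
\[
\dv_FY=e^{2F}\dv(e^{-2F}Y)=\dv Y-2\ip qY .
\]
For an endomorphism $P$, put $\mathcal M(P)=\frac12((\tr P)^2-\tr P^2)$.

\begin{lemma}\label{lem:identity}
The smooth vector field
$Y_0=|p|^2q-\ip pqp-\frac12\bigl((\dv p)p-\nabla_pp\bigr)$ satisfies
\[
\dv_FY_0=s^2\tr^\perp\nabla^2F-2|\omega|^2+2\ip\omega{ca-b}
-\mathcal M(\nabla p)+\tfrac k2s^2 .
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\dv_F\bigl(|p|^2q-\ip pqp\bigr)=s^2\tr^\perp\nabla^2F-2|\omega|^2
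+2\ip{\nabla_qp}p-\ip{\nabla_pp}q-\ip pq\dv p .
\]
Commuting derivatives and using $\operatorname{Ric}=kg$, we get
\[
\dv_F\bigl((\dv p)p-\nabla_pp\bigr)=2\mathcal M(\nabla p)-ks^2
-2\ip pq\dv p+2\ip{\nabla_pp}q .
\]
Subtract half of the second identity from the first. The terms $\ip pq\dv p$
cancel, and by \eqref{eq:dp},
$\ip{\nabla_qp}p-\ip{\nabla_pp}q=\ip\omega{ca-b}$.
\end{proof}

Our test function is
\[
w=c\,e^{-F}.
\]
Put $\gamma=c^2+\frac45s^2$ and $T=c\xi+\tr M$, and define
\[
\varphi=(k\gamma-\kappa)c=\frac k{10}(3c+2c^3),\qquad
Y=c^2q+\tfrac45Y_0+\varepsilon\varphi p .
\]
Below, $\varphi'$ denotes the derivative of $\varphi$ with respect to $c$.

\begin{lemma}\label{lem:decomp}
On $Z$ we have
\[
e^{2F}\bigl(|\nabla w|^2-\Lambda w^2\bigr)+\dv_FY
\le-\mathcal A_1-\mathcal A_2-\mathcal A_3
+\varepsilon L_0\xi+\varepsilon L_1T+\varepsilon^2L_2,
\]
where
\begin{align*}
\mathcal A_1&=ks^2\bigl(\tfrac15R+\tfrac3{10}\kappa-\tfrac25\bigr),\\
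\mathcal A_2&=\tfrac35|\omega|^2-\tfrac85\ip\omega{ca-b}-\tfrac45c\ip ab
+(\gamma N-s^2)|a|^2+R|b|^2,\\
\mathcal A_3&=\bigl(R+(\kappa-1)s^2-\tfrac25c^2\bigr)\xi^2+\tfrac25T^2
+\bigl(\gamma N-\tfrac25\bigr)|M|^2,
\end{align*}
and
\begin{gather*}
L_0=s^2(2-\varphi'),\qquad L_1=\varphi-\tfrac45kc,\\
L_2=\kappa(1+k\gamma c^2)+nc\varphi-s^2\varphi'-\tfrac25nkc^2+s^2
-\tfrac35k\alpha s^2c^2 .
\end{gather*}
\end{lemma}

\begin{proof}
We start from
\[
e^{2F}|\nabla w|^2+\dv_F(c^2q)=c^2(\Delta F-|q|^2)+|\nabla c|^2 .
\]
In \eqref{eq:full}, use \eqref{eq:perp} to rewrite four fifths of the term
$s^2c^2\tr^\perp\Sigma$. This gives
\begin{align*}
c^2(\Delta F-|q|^2-\Lambda)={}&|\omega|^2+(\kappa^2-k\gamma\kappa)s^2
+\kappa\varepsilon^2(1+k\gamma c^2)+2\varepsilon\varphi\ip qp\\
&-\tfrac45s^2\tr^\perp\nabla^2F-\tfrac15s^2c^2\tr^\perp\Sigma-c^2G_0-\gamma G .
\end{align*}
Apply Lemma~\ref{lem:identity} and the identity
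$2\varphi\ip qp=\dv(\varphi p)-\dv_F(\varphi p)$. We obtain
\begin{align*}
e^{2F}\bigl(|\nabla w|^2-\Lambda w^2\bigr)+\dv_FY
={}&-\tfrac35|\omega|^2+\tfrac85\ip\omega{ca-b}-\tfrac45\mathcal M(\nabla p)
+\bigl(\tfrac25k+\kappa^2-k\gamma\kappa\bigr)s^2\\
&+\kappa\varepsilon^2(1+k\gamma c^2)+\varepsilon\dv(\varphi p)+|\nabla c|^2\\
&-\tfrac15s^2c^2\tr^\perp\Sigma-c^2G_0-\gamma G .
\end{align*}
By \eqref{eq:dp},
\begin{align*}
\mathcal M(\nabla p)&=\tfrac12nk\varepsilon^2c^2+k\varepsilon cT
+\tfrac12T^2-\tfrac12c^2\xi^2-c\ip ab-\tfrac12\tr(M^2),\\
\dv(\varphi p)&=\varphi\,(n\varepsilon c+T)-s^2\varphi'\,(\varepsilon+\xi),\\
|\nabla c|^2&=s^2\bigl((\varepsilon+\xi)^2+|a|^2\bigr).
\end{align*}
By \eqref{eq:lower},
\[
\tr^\perp\Sigma\ge k(1+3\varepsilon^2)\alpha,\qquad
c^2G_0\ge(R+\kappa s^2)\xi^2+R|b|^2,\qquad G\ge N(|a|^2+|M|^2).
\]
Insert these, use $\tr(M^2)\le|M|^2$, and collect powers of $\varepsilon$. The
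terms free of $\varepsilon$, $\omega$ and $E$ add up to $-\mathcal A_1$, because
$\gamma=\frac45+\frac15c^2$ and $R=(\alpha+\kappa)c^2$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $\Lambda'=\Lambda+\frac{15}{16}n(n-1)\varepsilon^2$. There is a constant
$\delta>0$ such that, on $Z$,
\[
|\nabla w|^2-\Lambda'w^2+\delta\,(s^2+|E|^2)\,e^{-2F}\le-\dv(e^{-2F}Y).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:forms}, for some $\delta>0$,
\[
\mathcal A_1+\mathcal A_2+\mathcal A_3
\ge\delta(s^2+|E|^2)+\tfrac45\xi^2+\tfrac25T^2 .
\]
Together with Lemma~\ref{lem:decomp}, this settles case (II), where
$\varepsilon=0$. In case (I), Lemma~\ref{lem:eps} gives
\[
\varepsilon L_0\xi+\varepsilon L_1T+\varepsilon^2L_2-\tfrac45\xi^2-\tfrac25T^2
\le\varepsilon^2\bigl(\tfrac5{16}L_0^2+\tfrac58L_1^2+L_2\bigr)
\le\tfrac{15}{16}nk\varepsilon^2c^2 .
\]
Since $c^2=e^{2F}w^2$, the claim follows.
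\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proposition}\label{prop:integrated}
In both cases (I) and (II) we have $\lambda(Z)\le\Lambda'$. The inequality is
strict if $\varepsilon=0$ and $A\ne B$.
\end{proposition}

\begin{proof}
For $L>0$, choose a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,L]$,
$\chi=0$ on $[L+1,\infty)$ and $|\chi'|\le2$. Put $\eta=\chi(F)$ and
$Z_L=\{L\le F\le L+1\}$. By Lemma~\ref{lem:smooth}, $\eta\in C_c^\infty(Z)$.
The definitions of $Y$ and $w$, together with \eqref{eq:dp}, give
\[
|Y|+e^F|\nabla w|\le C(1+|q|+|E|).
\]
Here and below, $C$ and $C'$ do not depend on $L$.

Multiply the inequality of Proposition~\ref{prop:pointwise} by $\eta^2$ and
integrate by parts. Since $|\nabla\eta|\le2|q|$ and $\nabla\eta$ is supported in
$Z_L$,
\begin{align*}
\int\bigl(|\nabla(\eta w)|^2-\Lambda'\eta^2w^2\bigr)
+\delta\int\eta^2(s^2+|E|^2)e^{-2F}
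&\le C\int_{Z_L}|q|\,(1+|q|+\eta|E|)\,e^{-2F}\\
&\le\delta\int\eta^2|E|^2e^{-2F}+C'\operatorname{vol}(Z_L).
\end{align*}
The last step uses Young's inequality and the bound $|q|\le Ce^F$. Now
$\int|\nabla(\eta w)|^2\ge\lambda(Z)\int\eta^2w^2$, and
$\operatorname{vol}(Z_L)\to0$ as $L\to\infty$. Therefore
\[
(\lambda(Z)-\Lambda')\int_Zw^2+\delta\int_Zs^2e^{-2F}\le0 .
\]
This proves $\lambda(Z)\le\Lambda'$.

Suppose that $\varepsilon=0$ and equality holds. Then $s\equiv0$, so $x(z)=y(z)=z$
for every $z\in Z$. Thus $Z\subset A\cap B$, and the reverse inclusion is clear.
By \eqref{eq:first}, $\nabla f_A=\nabla f_B$ on the nonempty convex set $A\cap B$.
Hence $u_A$ is a positive multiple of $u_B$ there. If $A\not\subset B$, a geodesic
segment in $A$ starting in $A\cap B$ reaches a first point of $\partial B$. At that
point $u_B$ tends to zero while $u_A$ is positive, a contradiction. So
$A\subset B$, and by symmetry $A=B$.
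\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell_A=(\lambda(A)+\sigma)^{-1/2}$ and $\ell_B=(\lambda(B)+\sigma)^{-1/2}$.
Choose $\varepsilon$ so that $\mu_A=\ell_A/(\ell_A+\ell_B)$. Since
$3\sigma=n(n-1)$, Proposition~\ref{prop:integrated} gives
\[
\lambda(Z)+\sigma\le\Lambda+(1+3\varepsilon^2)\sigma
=\frac{4\mu_A^3}{\ell_A^2}+\frac{4\mu_B^3}{\ell_B^2}
=\frac4{(\ell_A+\ell_B)^2}.
\]
This is \eqref{eq:strong}. The inequality is strict if $\varepsilon\ne0$, because
$\frac{15}{16}<1$. It is also strict if $\varepsilon=0$ and $A\ne B$. Convexity of
$t\mapsto t^{-1/2}$ then gives \eqref{eq:weak}, again strictly if $A\ne B$. If
$A=B$, then $Z=A$ and both inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
In case (II), $\Lambda'=\frac12(\lambda(A)+\lambda(B))$, so
Proposition~\ref{prop:integrated} gives the inequality and its equality case. The
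last assertion follows from $N(\Omega)=\alpha_\Omega+\kappa\ge(n+1)/2$.
\end{proof}

\section{Nested families and sharpness}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:nested}]
The midpoint set of $\{\psi<t_0\}$ and $\{\psi<t_1\}$ is contained in
$\{\psi<(t_0+t_1)/2\}$. By Theorem~\ref{thm:main} and domain monotonicity, the
function in question is midpoint concave. It is also monotone, hence concave.

The function $\dist(\cdot,\partial\Omega)$ is concave on $\Omega$. Indeed, it is
the infimum of the distances to the supporting great spheres, and each of these is
concave on the corresponding hemisphere. Thus
$t\mapsto(\lambda(\Omega_t)+\sigma)^{-1/2}$ is concave and positive on $[0,\rho)$.
Its value at $t$ is therefore at least $1-t/\rho$ times its value at $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) Conjugation by $(\sin\vartheta/\vartheta)^{k/2}$ turns the radial part of
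$-\Delta$ on $\Sph^n$ into the Euclidean one plus the potential
\[
\frac{k(k-2)}4\Bigl(\frac1{\sin^2\vartheta}-\frac1{\vartheta^2}\Bigr)-\frac{k^2}4
=-\frac{nk}6+O(\vartheta^2).
\]
Hence a ball $B_\rho$ has $\lambda(B_\rho)=j^2\rho^{-2}-nk/6+O(\rho^2)$, where
$j^2$ is the eigenvalue of the Euclidean unit ball. For any fixed $\sigma'$,
\[
(\lambda(B_\rho)+\sigma')^{-1/2}
=\frac\rho j+\frac{nk/6-\sigma'}{2j^3}\,\rho^3+O(\rho^5).
\]
The distance to the center is convex on a hemisphere, so
$Z(B_\rho,B_{3\rho})\subset B_{2\rho}$ for small $\rho$. Since
$2^3<\frac12(1+3^3)$, the inequality fails for these balls when $\sigma'<nk/6$.
With an exponent $-m<-1/2$ it already fails at leading order, because
$2^{2m}<\frac12(1+3^{2m})$.

(2) Choose orthonormal vectors $X,\nu$ at $o$ that span a plane of negative
curvature. Put $x=\exp_o(-rX)$ and $y=\exp_o(rX)$. By the Jacobi equation, the
differential of the midpoint map at $(x,y)$, in a parallel frame, is
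\[
(v_-,v_+)\longmapsto\tfrac12(J_-v_-+J_+v_+),\qquad
J_\pm=I+\tfrac12r^2\operatorname{Rm}(\cdot,X)X+O(r^3).
\]
Fix $r$ so small that $|J_\pm^{\mathsf T}\nu|<1$.

Let $\mathcal E$ be the centered ellipsoid with semiaxis $1$ in the direction
$\nu$ and semiaxes $L$ in the orthogonal directions. Its Euclidean eigenvalue is
at least $\pi^2/4$. As $L\to\infty$, the ellipsoids $J_\pm^{-1}\mathcal E$ increase
to slabs with eigenvalues $\frac{\pi^2}4|J_\pm^{\mathsf T}\nu|^2$. So we can fix
$L$ with $\lambda(J_\pm^{-1}\mathcal E)<\lambda(\mathcal E)$.

For small $\rho$, the domains $A=\exp_x(\rho J_-^{-1}\mathcal E)$ and
$B=\exp_y(\rho J_+^{-1}\mathcal E)$ are convex. Their midpoint set is contained in
$\exp_o((1+O(\rho))\rho\,\mathcal E)$. As $\rho\to0$,
\[
\rho^2\lambda(A)\to\lambda(J_-^{-1}\mathcal E),\qquad
\rho^2\lambda(B)\to\lambda(J_+^{-1}\mathcal E),\qquad
\liminf\rho^2\lambda(Z)\ge\lambda(\mathcal E).
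\]
The claim follows.
\end{proof}

\appendix
\section{Two elementary estimates}

We keep the notation of Lemma~\ref{lem:decomp}.

\begin{lemma}\label{lem:forms}
In cases (I) and (II) there is a constant $\delta_0>0$ such that
\[
\mathcal A_1\ge\tfrac3{100}s^2,\qquad
\mathcal A_2\ge\delta_0(|a|^2+|b|^2),\qquad
\mathcal A_3\ge\tfrac9{10}\xi^2+\tfrac25T^2+|M|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cases}, $N\ge R\ge\frac75$. Also $\kappa\ge\frac12$ and
$\gamma N\ge R$. The first bound follows from
$\frac7{25}+\frac3{20}-\frac25=\frac3{100}$. The third follows from
$(\kappa-1)s^2-\frac25c^2\ge-\frac12$.

For the second, note that $\gamma N-s^2=Nc^2+(\frac45N-1)s^2\ge Nc^2$. Minimizing
over $\omega$ gives
\begin{align*}
\mathcal A_2&\ge-\tfrac{16}{15}|ca-b|^2-\tfrac45\ip{ca}b+N|ca|^2+R|b|^2\\
&=\bigl(N-\tfrac{16}{15}\bigr)|ca|^2+\tfrac43\ip{ca}b
+\bigl(R-\tfrac{16}{15}\bigr)|b|^2 .
\end{align*}
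This form in $(ca,b)$ is positive definite when
$(N-\frac{16}{15})(R-\frac{16}{15})>\frac49$. By \eqref{eq:cases}, the product is
at least $\frac{53}{30}\cdot\frac7{20}>\frac35$ in case (I), and at least
$(\frac{14}{15})^2$ in case (II). Since $c$ is bounded away from zero, the bound is
uniform on $Z$.
\end{proof}

\begin{lemma}\label{lem:eps}
In case (I), $\ \tfrac5{16}L_0^2+\tfrac58L_1^2+L_2\le\tfrac{15}{16}nkc^2$.
\end{lemma}

\begin{proof}
Here $\frac12\le c^2\le1$, so $s^4\le\frac12c^2$. Also $nk=k^2+k\ge2$.

The derivative $\varphi'=\frac3{10}k(1+2c^2)$ lies between $\frac35k$ and
$\frac9{10}k$. Hence
$(2-\varphi')^2\le\max\{\frac{49}{25},\frac{81}{100}k^2\}\le nk$, and
\[
\tfrac5{16}L_0^2\le\tfrac5{32}nkc^2 .
\]
Next, $L_1=-kc(\frac12-\frac15c^2)$, so $|L_1|\le\frac25kc$ and
\[
\tfrac58L_1^2\le\tfrac1{10}nkc^2 .
\]
Finally, expanding the definition gives
\[
L_2=k^2c^2\bigl(\tfrac35-\tfrac3{10}s^2\bigr)
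+k\bigl(\tfrac15-\tfrac25c^2+\tfrac45c^4\bigr)
+s^2\bigl(1-\tfrac35k\alpha c^2\bigr).
\]
We have $\frac15+\frac45c^4\le c^2$. Since $\alpha=\frac73$, we also have
$\frac35k\alpha c^2\ge\frac7{10}$. Therefore
\[
L_2\le\tfrac35nkc^2+\tfrac3{10}s^2(1-k^2c^2)
\le\tfrac35nkc^2+\tfrac3{10}s^4\le\tfrac{27}{40}nkc^2 .
\]
The three coefficients add up to
$\frac5{32}+\frac1{10}+\frac{27}{40}=\frac{149}{160}<\frac{15}{16}$.
\end{proof}

\begin{thebibliography}{CFLS}

\bibitem[AL]{AL} S. Aryan and M. B. Law, \emph{Concavity for elliptic and parabolic
equations in locally symmetric spaces with nonnegative curvature},
arXiv:2403.16783.

\bibitem[Bo]{Bo} C. Borell, \emph{Diffusion equations and geometric inequalities},
Potential Anal. 12 (2000), 49--71.

\bibitem[BS]{BS} K. J. B\"or\"oczky and \'A. Sagmeister, \emph{The isodiametric
problem on the sphere and in the hyperbolic space}, Acta Math. Hungar. 160 (2020),
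13--32.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log
concave functions, and with an application to the diffusion equation}, J. Funct.
Anal. 22 (1976), 366--389.

\bibitem[BCR]{BCR} P. Bryan, J. Clutterbuck and C. Rankin, \emph{Convexity
inequalities for eigenvalues and log-concavity of eigenfunctions},
arXiv:2605.01334.

\bibitem[Ca]{Ca} A. Carbotti, \emph{A Brunn--Minkowski inequality for Schr\"odinger
operators with Kato class potentials}, arXiv:2603.29989.

\bibitem[Co]{Co} A. Colesanti, \emph{Brunn--Minkowski inequalities for variational
functionals and related problems}, Adv. Math. 194 (2005), 105--140.

\bibitem[CFLS]{CFLS} A. Colesanti, E. Francini, G. Livshyts and P. Salani,
\emph{The Brunn--Minkowski inequality for the first eigenvalue of the
Ornstein--Uhlenbeck operator and log-concavity of the relevant eigenfunction},
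arXiv:2407.21354.

\bibitem[CMS]{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager,
\emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb},
Invent. Math. 146 (2001), 219--257.

\bibitem[CF]{CF} G. Crasta and I. Fragal\`a, \emph{The Brunn--Minkowski inequality
for the principal eigenvalue of fully nonlinear homogeneous elliptic operators},
arXiv:1903.06644.

\bibitem[FH]{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for
the Dirichlet problem on spheres and the growth of subharmonic functions},
Comment. Math. Helv. 51 (1976), 133--161.

\bibitem[KST]{KST} G. Khan, S. Saha and M. Tuerkoen, \emph{A priori log-concavity
estimates for Dirichlet eigenfunctions}, arXiv:2501.03504.

\bibitem[KM]{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and
Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds},
Amer. J. Math. 140 (2018), 1147--1185.

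\bibitem[LS]{LS} M. Langford and J. Scheuer, \emph{Concavity of solutions to
degenerate elliptic equations on the sphere}, Comm. Partial Differential Equations
46 (2021), 1005--1016.

\bibitem[LW]{LW} Y. I. Lee and A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$
on spheres}, Chinese J. Math. 15 (1987), 95--97.

\bibitem[LST]{LST} Z. Lu, S. Seto and M. Tuerkoen, \emph{A sharp fundamental gap
estimate on spheres in terms of the principal eigenvalue}, arXiv:2612.27658.

\bibitem[SWW]{SWW} S. Seto, L. Wang and G. Wei, \emph{Sharp fundamental gap
estimate on convex domains of sphere}, J. Differential Geom. 112 (2019), 347--389.

\bibitem[Sp]{Sp} E. Sperner, Jr., \emph{Zur Symmetrisierung von Funktionen auf
Sph\"aren}, Math. Z. 134 (1973), 317--327.

\bibitem[Xia]{Xia} Y. Xia, \emph{Log-concavity of first Dirichlet eigenfunctions on
$\mathbb{CP}^2$}, arXiv preprint, September 2026.

\end{thebibliography}
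\end{document}
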